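\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\M}{{\mathcal{M}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bE}{{\mathbb{E}}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title{The cost of operator coefficients in $L_p$-inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $k$-dimensional subspace of a noncommutative $L_4$-space embeds into a commutative $L_4$-space with distortion $k^{1/8}$, and this is optimal within a factor $2^{1/4}$. For each $2<p<\infty$, we improve the classical bound $k^{1/2-1/p}$ by a power of $k$. For inequalities of Khintchine type, we find the exact exponent of the loss due to operator coefficients when $p=1$ or $p\geq3$.
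\end{abstract}
\maketitle

\section{Introduction}

Suppose that functions $f_j\in L_p(\Omega)$ and $g_j\in L_p(\Omega')$ satisfy
\begin{equation}\label{scal}
\Big\|\sum_j c_jf_j\Big\|_p\leq \Big\|\sum_j c_jg_j\Big\|_p\qquad\textrm{for all } c_j\in\bC.
\end{equation}
By Fubini's theorem, the $c_j$ may be taken in any commutative $L_p$-space at no cost. We ask what is lost when they are taken in a noncommutative one. For inequalities in $k$ variables, this amounts to asking how far a $k$-dimensional subspace of a noncommutative $L_p$-space can be from the subspaces of commutative ones.

Our starting point is Ricard's inequality \cite{R},
$$\tau\big(|a-b|^p\big)\leq\tau\big((a-b)(a^{p-1}-b^{p-1})\big),\qquad a,b\geq0,\quad p\geq2.$$
It involves only the norm on the real plane spanned by $a$ and $b$, and it has the same constant as for functions. Hein\"avaara \cite{He} has since shown that every real plane in the Schatten class $S_p$ embeds isometrically into $L_p$; see \cite{XZ} for further sharp inequalities in two variables. In high dimension there must be a loss. The distortion of $S_p^n$ into $L_p$ has order $n^{|1/2-1/p|}$ \cite{Mc,GL,P}, which is $k^{\frac12|1/2-1/p|}$ for $k=n^2$. The best general upper bound that we know of is the square of this, $k^{|1/2-1/p|}$. It is obtained by passing through a Hilbert space, with Tomczak-Jaegermann's extension \cite{TJ} of a theorem of Lewis \cite{L}.

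We close this gap for $p=4$, where the Schatten classes turn out to be extremal up to the factor $2^{1/4}$, and we lower the upper exponent for every $p>2$. We also close the gap for $p=1$ and for all $p\geq3$ when the scalar inequality compares an $L_p$-norm with the $\ell_2$-norm of the coefficients. This gives the optimal comparison between the $\Lambda(p)$ constant of a finite set and its completely bounded version, introduced by Harcharras \cite{Ha}. For general inequalities and $p\neq2,4$, the optimal exponent is left open. When $1<p<2$, we treat only inequalities coming from finite rank operators on the whole of $L_p$.

The main idea is that the scalar product of two operators is bounded by the product of an overlap on the left and an overlap on the right. Each overlap can then be estimated with the scalar inequality. This is combined with a Gram matrix argument in the spirit of the Welch bound \cite{W}, and was suggested by the uncertainty relation of \cite{B}. The exponent $\frac12(\frac12-\frac1p)$ also occurs in work of Hopkins and Tiegel \cite{HT} on approximating $2\to p$ norms. None of the last three results is used below. Background on noncommutative $L_p$-spaces and on the noncommutative Khintchine inequality is in \cite{PX}.

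\section{Results}

Throughout, $\M$ is a von Neumann algebra with a normal faithful semifinite trace $\tau$. For $y:\Omega\to L_p(\M)$ we write $\|y\|_p^p=\int\tau(|y|^p)$. For a finite sequence $a=(a_i)$ in $L_p(\M)$ we put
$$c(a)=\Big(\sum a_i^*a_i\Big)^{1/2},\qquad r(a)=\Big(\sum a_ia_i^*\Big)^{1/2}.$$
For $2<p<\infty$, let
$$\alpha=\frac12-\frac1p,\qquad \gamma=\max\Big(\frac2p,\,1-\frac2p\Big).$$
Thus $\frac12\leq\gamma<1$, and $\gamma=\frac12$ for $p=4$.

\begin{thm}\label{main}
Let $2<p<\infty$. Assume that $f_1,\dots,f_m$ and $g_1,\dots,g_m$ satisfy \eqref{scal}, and that the $f_j$ span a space of dimension at most $k$. Then for all $b_j\in L_p(\M)$,
$$\Big\|\sum f_jb_j\Big\|_p\leq k^{\gamma\alpha}\,\Big\|\sum g_jb_j\Big\|_p.$$
In particular, the constant is $k^{1/8}$ for $p=4$.
\end{thm}

\begin{thm}\label{khin}
Let $f_1,\dots,f_k\in L_p(\Omega)$ and $a_1,\dots,a_k\in L_p(\M)$.
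\begin{enumerate}
\item[(i)] If $3\leq p<\infty$ and $\|\sum c_if_i\|_p\leq\|c\|_2$ for all $c\in\bC^k$, then
$$\Big\|\sum f_ia_i\Big\|_p\leq k^{\alpha/2}\max\big(\|c(a)\|_p,\|r(a)\|_p\big).$$
\item[(ii)] If $p=1$ and $\|c\|_2\leq\|\sum c_if_i\|_1$ for all $c\in\bC^k$, then
$$\inf_{a=a'+a''}\big(\|c(a')\|_1+\|r(a'')\|_1\big)\leq k^{1/4}\Big\|\sum f_ia_i\Big\|_1.$$
\end{enumerate}
\end{thm}

Optimality is proved in Proposition \ref{opt}. By density, it is enough to prove both theorems for bounded coefficients lying in a common corner of finite trace. The inequalities are homogeneous in $\tau$. So until the end of their proofs, we assume that $\tau(1)=1$ and that all coefficients belong to $\M$, which acts on $L_2(\M)$ by left multiplication.

The next two lemmas share the following setting. We fix $2<p<\infty$, a probability space $(\Omega,\nu)$, bounded functions $f_1,\dots,f_k$ on it, and $y=\sum f_ia_i$ with $a_i\in\M$. Put
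$$q=\max(p,4),\qquad s=\frac q2-1,\qquad u=\max\Big(\frac p2,\frac p{p-2}\Big).$$
Then $u\geq 2$, and its conjugate exponent is $u'=1/\gamma$. Finally, let
$$K(\omega,\omega')=\sum_i f_i(\omega)\overline{f_i(\omega')},\qquad \kappa=\sup_{\omega'}\|K(\cdot,\omega')\|_{L_u(\nu)}.$$

\begin{lemma}\label{key}
Let $e,e'\in\M$ be projections. Assume that for all $\xi\in eL_2(\M)$ and $\xi'\in e'L_2(\M)$,
$$\Big\|\,\big\||y|^s\xi\big\|_2^2\,\Big\|_{L_{u'}(\nu)}\leq A\|\xi\|_2^2,\qquad
\Big\|\,\big\||y^*|^s\xi'\big\|_2^2\,\Big\|_{L_{u'}(\nu)}\leq B\|\xi'\|_2^2.$$
Then, with $\phi=y|y|^{q-2}$,
$$\Big|\int\tau(\phi^*e'ye)\dd\nu\Big|^2\leq\kappa\sqrt{AB}\;\|y\|_q^q\sum_i\|e'a_ie\|_2^2.$$
\end{lemma}

\begin{proof}
Let $z_i=\int\overline{f_i}\,e'\phi e\dd\nu$. The integral on the left equals $\sum_i\tau(z_i^*e'a_ie)$. By the Cauchy--Schwarz inequality, it suffices to show that $\sum\|z_i\|_2^2\leq\kappa\sqrt{AB}\,\|y\|_q^q$.

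Write $y,\phi$ for the values at $\omega$ and $y',\phi'$ for the values at $\omega'$. Then
$$\sum_i\|z_i\|_2^2=\iint K(\omega,\omega')\,\tau(e\phi^*e'\phi')\dd\nu(\omega)\dd\nu(\omega').$$
Take polar decompositions $y=v|y|$ and $y'=v'|y'|$. As $s+q/2=q-1$, we have
$$\phi^*=|y|^sv^*|y^*|^{q/2},\qquad \phi'=|y'^*|^sv'|y'|^{q/2}.$$
Therefore
$$\tau(e\phi^*e'\phi')=\tau\Big(v^*\big[|y^*|^{q/2}e'|y'^*|^s\big]v'\big[|y'|^{q/2}e|y|^s\big]\Big).$$
The modulus of this trace is at most $LR$, where
$$L=\big\||y'^*|^se'|y^*|^{q/2}\big\|_2,\qquad R=\big\||y|^se|y'|^{q/2}\big\|_2.$$
Fix $\omega'$ and use the assumption with $\xi=e|y'|^{q/2}$. By H\"older's inequality,
$$\int|K|R^2\dd\nu(\omega)\leq\kappa A\,\tau(|y'|^q).$$
Hence $\iint|K|R^2\leq\kappa A\|y\|_q^q$. Since $|K|$ is symmetric, fixing $\omega$ instead gives $\iint|K|L^2\leq\kappa B\|y\|_q^q$. The Cauchy--Schwarz inequality now yields $\iint|K|LR\leq\kappa\sqrt{AB}\,\|y\|_q^q$.
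\end{proof}

The second lemma contains a logarithmic factor, which will be removed by taking tensor powers.

\begin{lemma}\label{log}
Assume that $y\neq0$. Let $D\in\M^+$ be such that, for every unit vector $\xi\in L_2(\M)$, each of the four numbers
$$\int\|y\xi\|_2^p\dd\nu,\quad\int\|y^*\xi\|_2^p\dd\nu,\quad\Big(\sum\|a_i\xi\|_2^2\Big)^{p/2},\quad\Big(\sum\|a_i^*\xi\|_2^2\Big)^{p/2}$$
is at most $\langle D\xi,\xi\rangle$. Put
$$\Delta=1+\frac D{\tau(D)}+\frac1{\|y\|_p^p}\int\big(|y|^p+|y^*|^p\big)\dd\nu,\qquad \ell=1+\log_2\|\Delta\|_\infty.$$
Then $\|y\|_p\leq3\ell^2\kappa^\alpha\,\tau(D)^{1/p}$.
\end{lemma}

\begin{proof}
Normalize $\|y\|_p=1$ and let $\varepsilon=\tau(D)^{1/p}$. We have $\Delta\geq1$ and $\tau(\Delta)=4$. The nonzero spectral projections of $\Delta$ for the intervals $[\delta/2,\delta)$, $\delta=2,4,8,\dots$, add up to $1$, and there are at most $\ell$ of them. Let $e,e'$ be two of them, possibly equal, with parameters $\delta,\delta'$. Then $\tau(e)\leq8/\delta$, and for every unit vector $\xi\in eL_2(\M)$,
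\begin{equation}\label{loc}
\int\|y\xi\|_2^p\dd\nu\leq\varepsilon^p\delta,\qquad
\sum\|a_i\xi\|_2^2\leq\varepsilon^2\delta^{2/p},\qquad
\int\big\||y|^{p/2}\xi\big\|_2^2\dd\nu\leq\delta.
\end{equation}
The same bounds hold for $y^*$ and $a_i^*$, with $e'$ and $\delta'$.

Take $\xi=e/\|e\|_2$. Since $\nu$ is a probability, both $\|ye\|_2^2$ and $\sum\|a_ie\|_2^2$ are at most $\varepsilon^2\delta^{2/p}\tau(e)\leq8\varepsilon^2\delta^{-2\alpha}$. We argue likewise with $e'$ and take geometric means:
\begin{equation}\label{two}
\|e'ye\|_2^2\leq8\varepsilon^2(\delta\delta')^{-\alpha},\qquad
\sum\|e'a_ie\|_2^2\leq8\varepsilon^2(\delta\delta')^{-\alpha}.
\end{equation}

\medskip

\noindent{\it Case 1: $2<p\leq4$.} Here $q=4$, $s=1$ and $u'=p/2$. We apply Lemma \ref{key} to $w=e'ye=\sum f_i\,e'a_ie$. By \eqref{loc} we may take $A=\varepsilon^2\delta^{2/p}$ and $B=\varepsilon^2\delta'^{2/p}$. The integral in that lemma equals $\|w\|_4^4$, so \eqref{two} gives
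$$\|w\|_4^4\leq8\kappa\,\varepsilon^4(\delta\delta')^{1/p-\alpha}.$$
By H\"older's inequality and \eqref{two} again,
$$\|w\|_p^p\leq\big(\|w\|_2^2\big)^{\frac{4-p}2}\big(\|w\|_4^4\big)^{\frac{p-2}2}\leq8\kappa^{\frac{p-2}2}\varepsilon^p,$$
because the exponent of $\delta\delta'$ is $-\alpha+\frac{p-2}{2p}=0$. Summing the norms over all pairs $(e,e')$, we get $1\leq8^{1/p}\ell^2\kappa^\alpha\varepsilon\leq 3\ell^2\kappa^\alpha\varepsilon$.

\medskip

\noindent{\it Case 2: $p>4$.} Here $q=p$. With $\theta=\frac{p-4}{p-2}$, we have
$$s=(1-\theta)+\theta\,\frac p2,\qquad\frac1{u'}=(1-\theta)\frac2p+\theta=2\alpha.$$
H\"older's inequality for the spectral measure of $|y(\omega)|$ gives
$$\big\||y|^s\xi\big\|_2\leq\|y\xi\|_2^{1-\theta}\,\big\||y|^{p/2}\xi\big\|_2^\theta.$$
So by \eqref{loc} and H\"older's inequality on $\Omega$, Lemma \ref{key} applies to $y$ with
$$A=(\varepsilon^2\delta^{2/p})^{1-\theta}\delta^\theta=\varepsilon^{\frac4{p-2}}\delta^{2\alpha},\qquad B=\varepsilon^{\frac4{p-2}}\delta'^{2\alpha}.$$
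Using \eqref{two} and $2+\frac4{p-2}=\frac1\alpha$, we obtain
$$\Big|\int\tau(\phi^*e'ye)\dd\nu\Big|^2\leq8\kappa\,\varepsilon^{1/\alpha}.$$
The sum of these integrals over all pairs $(e,e')$ is $\|y\|_p^p=1$. Thus $1\leq8\ell^4\kappa\,\varepsilon^{1/\alpha}$, and we conclude by raising this to the power $\alpha<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y=\sum f_jb_j$ and $x=\sum g_jb_j$. We may assume that $y\neq0$ and that the span of the $f_j$ has dimension exactly $k$. By Lewis's lemma \cite{L}, this span has a basis $h_1,\dots,h_k$ such that
$$\int H^{p-2}h_i\overline{h_j}=\delta_{ij},\qquad\textrm{where } H=\Big(\sum|h_i|^2\Big)^{1/2}.$$
On the set $\{H>0\}$, multiply the measure by $H^p/k$ and the functions by $k^{1/p}/H$. This affects neither the hypothesis nor the conclusion. The measure is now a probability $\nu$, and the span has the $L_2(\nu)$-orthonormal basis $\tilde h_i=\sqrt k\,h_i/H$, with $\sum|\tilde h_i|^2=k$. Write $y=\sum\tilde h_ia_i$. The corresponding kernel satisfies $|K|\leq k$ and $\|K(\cdot,\omega')\|_2=\sqrt k$. Since $u\geq2$,
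$$\kappa\leq k^{1-1/u}=k^\gamma.$$

Let $D=\int(|x|^p+|x^*|^p)$. Hilbert spaces embed isometrically into $L_p$, so \eqref{scal} holds for coefficients in $L_2(\M)$. For a unit vector $\xi$, orthonormality and Jensen's inequality then give
$$\Big(\sum\|a_i\xi\|_2^2\Big)^{p/2}\leq\int\|y\xi\|_2^p\leq\int\|x\xi\|_2^p\leq\int\langle|x|^p\xi,\xi\rangle\leq\langle D\xi,\xi\rangle.$$
The conjugate functions also satisfy \eqref{scal}, so the same holds for the adjoints. By Lemma \ref{log},
\begin{equation}\label{almost}
\|y\|_p\leq6\ell^2k^{\gamma\alpha}\|x\|_p,\qquad \ell\leq1+\log_2\big(1+\rho(x)+2\rho(y)\big),
\end{equation}
where $\rho(x)=\|x\|_p^{-p}\int\|x(\omega)\|_\infty^p<\infty$. Note that $\rho$ is unaffected by a change of density.

We now apply \eqref{almost} in $\M^{\otimes N}$ to $y(\omega_1)\otimes\cdots\otimes y(\omega_N)$ and $x(\omega_1)\otimes\cdots\otimes x(\omega_N)$. The products $f_{j_1}\otimes\cdots\otimes f_{j_N}$ and $g_{j_1}\otimes\cdots\otimes g_{j_N}$ satisfy \eqref{scal}, as one sees by treating one variable at a time. The quantities $k$, $\|x\|_p$, $\|y\|_p$, $\rho(x)$ and $\rho(y)$ are all raised to the power $N$. Hence
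$$\|y\|_p^N\leq CN^2k^{N\gamma\alpha}\|x\|_p^N$$
with $C$ independent of $N$. We take $N$-th roots and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{khin}]
Let $y=\sum f_ia_i$. We may assume that $y\neq0$; in (ii) the $f_i$ are linearly independent, so $y=0$ forces $a=0$.

\medskip

\noindent{\it Part (i).} The function $H=(\sum|f_i|^2)^{1/2}$ satisfies $\|H\|_p^2\leq\sum\|f_i\|_p^2\leq k$. On $\{H>0\}$, multiply the measure by $H^p/\|H\|_p^p$ and the functions by $\|H\|_p/H$. We are then on a probability space, with $\sum|f_i|^2\leq k$. The condition $p\geq3$ means that $u\leq p$. So the hypothesis, applied with $c_i=\overline{f_i(\omega')}$, gives $\kappa\leq\sqrt k$.

By the triangle inequality in $L_{p/2}$, the hypothesis extends to coefficients in a Hilbert space. Together with Jensen's inequality, this gives for every unit vector $\xi$
$$\int\|y\xi\|_2^p\leq\Big(\sum\|a_i\xi\|_2^2\Big)^{p/2}\leq\langle c(a)^p\xi,\xi\rangle,$$
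and similarly for the adjoints with $r(a)$. Lemma \ref{log} with $D=c(a)^p+r(a)^p$ proves (i) up to a factor $6\ell^2$.

The Hilbert space valued hypothesis shows by induction that the products $f_{i_1}\otimes\cdots\otimes f_{i_N}$ satisfy the scalar one. Passing to $N$-th tensor powers replaces $c(a)$ and $r(a)$ by $c(a)^{\otimes N}$ and $r(a)^{\otimes N}$, and $\|\Delta\|_\infty$ grows at most exponentially in $N$. The factor $6\ell^2$ therefore disappears as before.

\medskip

\noindent{\it Part (ii).} Normalize $\|y\|_1=1$. For $\varepsilon>0$, put
$$D=\varepsilon+\int|y|,\qquad D'=\varepsilon+\int|y^*|,\qquad b_i=D'^{-1/4}a_iD^{-1/4}.$$
Let $\Gamma_{ij}=\tau(b_i^*b_j)$. With $y=y(\omega)$ and $y'=y(\omega')$, consider
$$G(\omega,\omega')=\sum_{i,j}\overline{f_i(\omega)}f_j(\omega')\Gamma_{ij}=\tau\big(D^{-1/2}y^*D'^{-1/2}y'\big).$$
Splitting the trace as in Lemma \ref{key}, we get
$$|G|\leq\big\||y^*|^{1/2}D'^{-1/2}|y'^*|^{1/2}\big\|_2\;\big\||y'|^{1/2}D^{-1/2}|y|^{1/2}\big\|_2.$$
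The square of the last factor has double integral $\tau\big((D-\varepsilon)^2D^{-1}\big)\leq1$, and likewise for the first factor. So $\iint|G|\leq1$. We now use the hypothesis in $\omega'$, Minkowski's inequality, and the hypothesis in $\omega$:
$$1\geq\int\Big(\sum_j\Big|\sum_i\overline{f_i}\,\Gamma_{ij}\Big|^2\Big)^{1/2}\geq\Big(\sum_j\Big\|\sum_i\overline{f_i}\,\Gamma_{ij}\Big\|_1^2\Big)^{1/2}\geq\Big(\sum_{i,j}|\Gamma_{ij}|^2\Big)^{1/2}.$$
It follows that $\sum\|b_i\|_2^2=\sum\Gamma_{ii}\leq\sqrt k$.

Let $X$ be left multiplication by $D'^{1/4}$ and $Y$ right multiplication by $D^{1/4}$ on $L_2(\M)$. These operators are positive, invertible and commuting. Hence $d_i=XY(X^2+Y^2)^{-1}b_i$ satisfies $\|d_i\|_2\leq\frac12\|b_i\|_2$, and
$$a_i=XYb_i=d_iD^{1/2}+D'^{1/2}d_i.$$
Call these two terms $a_i'$ and $a_i''$. By H\"older's inequality, each of $\|c(a')\|_1$ and $\|r(a'')\|_1$ is at most
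$$(1+\varepsilon)^{1/2}\Big(\sum\|d_i\|_2^2\Big)^{1/2}\leq\frac12(1+\varepsilon)^{1/2}k^{1/4}.$$
It remains to let $\varepsilon\to0$.
\end{proof}

We return to an arbitrary semifinite $\M$. The geometric form of Theorem \ref{main} follows from a duality argument of Lindenstrauss and Pe\l czy\'nski \cite{LP}, which we include.

\begin{cor}\label{emb}
Let $2<p<\infty$ and let $E\subset L_p(\M)$ be a subspace of dimension $k$. There are a measure $\lambda$ and a linear map $J:E\to L_p(\lambda)$ such that
$$\|x\|_p\leq\|Jx\|_p\leq k^{\gamma\alpha}\|x\|_p\qquad\textrm{for all } x\in E.$$
\end{cor}

\begin{proof}
Let $S$ and $S^*$ be the unit spheres of $E$ and $E^*$, and put $Q=k^{p\gamma\alpha}$. Let $\C$ be the convex cone of functions $x\mapsto\int_{S^*}|\psi(x)|^p\dd\lambda(\psi)$ on $S$, with $\lambda$ a finite positive measure. For $\eta>0$, we claim that $\C$ meets the open convex set of continuous functions $h$ on $S$ with $1<h<Q+\eta$.

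Otherwise the Hahn--Banach theorem gives a nonzero signed measure on $S$, with Jordan decomposition $\nu-\mu$, which is nonpositive on $\C$ and nonnegative on that open set. This means that
$$\int|\psi|^p\dd\nu\leq\int|\psi|^p\dd\mu\quad\textrm{for all }\psi\in E^*,\qquad\nu(S)\geq(Q+\eta)\mu(S).$$
Apply Theorem \ref{main} with a basis $(b_j)$ of $E$, taking for $f_j$ and $g_j$ the coordinate functions on $(S,\nu)$ and $(S,\mu)$. It gives $\nu(S)\leq Q\mu(S)$. So $\mu=\nu=0$, a contradiction.

The measures $\lambda$ given by the claim have bounded mass as $\eta\to0$. Take a weak$^*$ cluster point $\lambda$ and put $(Jx)(\psi)=\psi(x)$.
\end{proof}

\begin{cor}\label{rank}
Let $1<p<\infty$, $p\neq2$, and let $T:L_p(\Omega')\to L_p(\Omega)$ be a bounded operator of rank $k$. Then
$$\|T\otimes Id_{L_p(\M)}\|\leq k^{\gamma\alpha}\|T\|,$$
where $\alpha$ and $\gamma$ are computed at $\max(p,p')$.
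\end{cor}

\begin{proof}
For $p>2$, apply Theorem \ref{main} with $f_j=Tg_j/\|T\|$. For $p<2$, pass to the adjoint, which also has rank $k$.
\end{proof}

\begin{rk}{\rm
Theorem \ref{main} and Corollaries \ref{emb} and \ref{rank} depend only on the finite dimensional subspaces of $L_p(\M)$. By Haagerup's reduction theorem \cite{HJX}, every finite dimensional subspace of a Haagerup $L_p$-space embeds, with distortion arbitrarily close to $1$, into the $L_p$-space of a finite von Neumann algebra. So these three statements hold for all von Neumann algebras.}
\end{rk}

Let $F$ be a finite set of characters of a compact abelian group. Denote by $\Lambda_p(F)$ the best constant in $\|\sum_{\chi\in F}c_\chi\chi\|_p\leq C\|c\|_2$. Denote by $\Lambda_p^{cb}(F)$ the best constant in
$$\Big\|\sum_{\chi\in F}\chi\, a_\chi\Big\|_p\leq C\max\big(\|c(a)\|_p,\|r(a)\|_p\big),\qquad a_\chi\in S_p.$$
Theorem \ref{khin}, applied to the functions $\chi/\Lambda_p(F)$, gives the following.

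\begin{cor}\label{lambda}
For $3\leq p<\infty$, we have $\Lambda_p^{cb}(F)\leq|F|^{\frac14-\frac1{2p}}\,\Lambda_p(F)$.
\end{cor}

We finish with the lower bounds. They come from the classical example of matrix units.

\begin{prop}\label{opt}
For $p=4$ and every $k$, the best constants in Theorem \ref{main} and Corollary \ref{emb} lie between $2^{-1/4}k^{1/8}$ and $k^{1/8}$. The exponents in Theorem \ref{khin} and Corollary \ref{lambda} are optimal, and so is the exponent in Corollary \ref{rank} for $p=4$ and $p=4/3$.
\end{prop}

\begin{proof}
Let $n=\lfloor\sqrt k\rfloor$. The first assertion is clear if $n=1$, so let $n\geq2$. Take independent uniform vectors $v,w$ on the unit sphere of $\bC^n$, and a Haar unitary matrix $U$ of size $n$. For a scalar matrix $c$ with Schatten norms $\|c\|_2$ and $\|c\|_4$, the standard fourth moment formulas give
\begin{align*}
\bE\Big|\sum c_{ij}v_iw_j\Big|^4&=\frac{2\big(\|c\|_2^4+\|c\|_4^4\big)}{n^2(n+1)^2}\leq\frac{4\|c\|_2^4}{n^2(n+1)^2},\\
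\bE\Big|\sum c_{ij}U_{ij}\Big|^4&=\frac{2\big(\|c\|_2^4-\frac1n\|c\|_4^4\big)}{n^2-1}\geq\frac{2\|c\|_2^4}{n(n+1)}.
\end{align*}
So \eqref{scal} holds for $f_{ij}=v_iw_j$ and $g_{ij}=\big(\frac2{n(n+1)}\big)^{1/4}U_{ij}$. For the matrix units $e_{ij}\in S_4^n$,
$$\Big\|\sum f_{ij}e_{ij}\Big\|_4^4=1,\qquad\Big\|\sum g_{ij}e_{ij}\Big\|_4^4=\frac2{n+1}.$$
The loss is thus $\big(\frac{n+1}2\big)^{1/4}\geq2^{-1/4}k^{1/8}$. By Fubini's theorem, this is also a lower bound for the distortion of any embedding of $S_4^n$ into $L_4$.

For the other assertions, let $z_i,z_j'$ be independent and uniform on the unit circle, and put $f_{ij}=z_iz_j'$. These are $n^2$ characters, and the scalar Khintchine inequality, used twice, shows that $\|\sum c_{ij}f_{ij}\|_p$ is equivalent to $\|c\|_2$ with constants depending only on $p$. Take $a=(e_{ij})$. Then $\sum f_{ij}e_{ij}$ has rank one and norm $n$, while $c(a)=r(a)=\sqrt n\,1$.

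For $p>2$ the loss is therefore at least a constant times $n/n^{1/2+1/p}=n^\alpha$. For $p=1$, pairing any decomposition $a=a'+a''$ with $a$ gives
$$n^2\leq\sqrt n\,\big(\|c(a')\|_1+\|r(a'')\|_1\big),$$
so the loss is at least a constant times $\sqrt n$.

Finally, let $g_{ij}$ be independent and uniform on the circle, and put $Th=\sum\bE(h\overline{g_{ij}})f_{ij}$. This operator has rank $n^2$ and is bounded on $L_4$ uniformly in $n$. The operator $T\otimes Id$ sends $\sum g_{ij}e_{ij}$, whose norm is $(2n^3-n^2)^{1/4}$, to a function of norm $n$. This gives a loss of order $n^{1/4}$ for $p=4$, and for $p=4/3$ by duality.
\end{proof}

\end{document}
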